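\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\subst}[2]{[#1\backslash #2]}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\wk}{\mathsf{w}}
\newcommand{\ct}{\mathsf{c}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\cred}{\rightsquigarrow}
\newcommand{\credne}{\stackrel{\mathit{ne}}{\rightsquigarrow}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\Hcont}[1]{[\mkern-3mu[#1]\mkern-3mu]}
\newcommand{\den}[2]{\langle #1\rangle_{#2}}
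\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathrm{S}}

\title{Herbrand-Confluence for Arbitrary Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hetzl and Stra\ss burger proved that the normal forms which non-erasing
cut-elimination produces from a simple proof with $\Sigma_1$-cuts all have
the same Herbrand-disjunction, and they conjectured that this extends to
$\Sigma_n$-cuts. The case $n=2$ is due to Afshari, Hetzl and Leigh. We prove
the conjecture for all $n$, and more generally for cut formulas of arbitrary
shape. The reduction sequences are unrestricted. Only the initial proof is
subject to a condition, and every proof can be made to satisfy it without
changing the shape of its cut formulas. Some condition is necessary: we give
a proof with a single $\Sigma_2$-cut whose cut-free normal forms have
infinitely many different Herbrand-disjunctions.
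\end{abstract}

\maketitle

\section{Introduction}

A classical proof of an existential statement need not contain a witness.
By Herbrand's theorem it does contain a finite list of candidates, and
cut-elimination is the standard way of finding such a list. The outcome
depends on the order in which the reduction steps are carried out, and the
number of essentially different outcomes can be non-elementary in the size
of the proof~\cite{BH11}. The usual remedy is to take choices away from the
reduction, for instance by means of polarities or
colours~\cite{Gir91,DJS97}.

Hetzl and Stra\ss burger~\cite{HS13} took another route. They allow every
reduction step except the one that erases a subproof, and they compare normal
forms only by the witnesses chosen for the quantifiers of the end-sequent.
If these always agree, they speak of \emph{Herbrand-confluence}. They
established this property for reduction sequences of \emph{simple} proofs.
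In a simple proof a cut formula is quantifier-free or consists of one
quantifier in front of a quantifier-free formula, and a universal cut formula
is introduced directly above its cut. They conjectured that the result
extends to $\Sigma_n$-cuts, and named arbitrary first-order cuts as the
further goal.

Afshari, Hetzl and Leigh~\cite{AHL16a} proved Herbrand-confluence for
$\Pi_2$-cuts, again under a simplicity condition on the universal
quantifiers. The higher-order grammars of~\cite{AHL16b,AHL20} apply to more
proofs, but they give upper bounds on the Herbrand-disjunctions, for
reductions that respect a priority between the two sides of a cut. Other ways
of computing a Herbrand-disjunction from a proof with cuts include
functional interpretations~\cite{GK05,Enq26}, proof forests and
nets~\cite{Hei10,McK13}, expansion trees with cut~\cite{AHW19} and concurrent
games~\cite{ACHW18}. To our knowledge, Herbrand-confluence has remained open
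beyond $\Pi_2$.

In this paper we prove it for arbitrary cut formulas, prenex or not
(Theorem~\ref{thm.main}). We introduce the class of \emph{tame} proofs. It
contains the simple proofs and their analogues with $\Sigma_n$-cuts, and every
proof can be turned into a tame one whose cut formulas are the same up to
the names of variables. We show that all non-erasing normal forms of a tame
proof have the same Herbrand-disjunction, and that this disjunction contains
all those which can be reached with erasing. No assumption is made on the
intermediate proofs, which in general are not tame. Thus the restriction on
reduction sequences in~\cite{HS13} is not needed, even for $\Sigma_1$-cuts.

One would like to drop the hypothesis on the initial proof as well. We show
that this is impossible. Tameness consists of two conditions, and neither can
be omitted (Proposition~\ref{prop.sharp}). Moreover, one $\Sigma_2$-cut
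suffices for a proof to have infinitely many different Herbrand-disjunctions
(Theorem~\ref{thm.infinite}).

The proofs in~\cite{HS13,AHL16a} rest on a tree grammar whose language is
preserved by each step. We work instead with a lower and an upper bound, both
of which make sense for all proofs. The lower bound comes from reading a proof
as a dataflow network in the style of Kahn~\cite{Kah74}, and it can only grow
under non-erasing reduction. The upper bound comes from a predicate in the
spirit of the symmetric reducibility of Barbanera and Berardi~\cite{BB96}, and
it stays valid under all reductions. Tameness is used just once, to show that
the two bounds meet at the initial proof. The use of higher types for cut
formulas goes back to~\cite{GK05,AHL16b}. The idea of polarizing formulas is
taken from~\cite{Gir91,DJS97}, but here the polarities serve only for the
analysis and the reduction ignores them.

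Section~\ref{sec.calculus} fixes the calculus, the reduction and the notion of
Herbrand-set. Tame proofs are introduced in Section~\ref{sec.tame}. In
Section~\ref{sec.processes} we interpret proofs as processes, and in
Sections~\ref{sec.lower} and~\ref{sec.upper} we obtain the lower and the upper
bound. The main theorem and its corollaries follow in
Section~\ref{sec.content}, and the counterexamples in
Section~\ref{sec.limits}.

\section{Sequent Calculus and Cut-Elimination}\label{sec.calculus}

We use the calculus and the reduction steps of~\cite{HS13}. Formulas are built
from literals, $\top$ and $\bot$ by $\land,\lor,\forall,\exists$, and
$\dual A$ is the De~Morgan dual of $A$. Bound and free variables are taken from
separate supplies. A sequent is a multiset of formulas. The rules are
\[
\frac{}{A,\dual A}\,\ax\qquad
\frac{}{\top}\,\top\qquad
\frac{\Gamma}{\Gamma,A}\,\wk\qquad
\frac{\Gamma,A,A}{\Gamma,A}\,\ct\qquad
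\frac{\Gamma,A\quad\dual A,\Delta}{\Gamma,\Delta}\,\cut
\]
\[
\frac{\Gamma,A,B}{\Gamma,A\lor B}\,\lor\qquad
\frac{\Gamma,A\quad\Delta,B}{\Gamma,\Delta,A\land B}\,\land\qquad
\frac{\Gamma,A\subst{x}{\alpha}}{\Gamma,\forall x\,A}\,\forall_\alpha\qquad
\frac{\Gamma,A\subst{x}{t}}{\Gamma,\exists x\,A}\,\exists_t
\]
where $A$ is a literal in $\ax$, and the \emph{eigenvariable} $\alpha$ does
not occur in the conclusion of $\forall_\alpha$. The term $t$ is the
\emph{witness} of $\exists_t$. The rules in the second row are called
\emph{logical}. The formulas in $\Gamma$ and $\Delta$ form the \emph{context}
of an inference. The other formulas are \emph{main} in the conclusion and
\emph{auxiliary} in the premises.

Every formula occurrence in a proof is an ancestor either of a cut formula or
of the end-sequent, where an occurrence counts as its own ancestor. In the
first case we call it a \emph{cut-ancestor}. A \emph{cut-eigenvariable} is the
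eigenvariable of an inference whose main formula is a cut-ancestor. All proofs
are assumed to be \emph{regular}: a variable is the eigenvariable of at most
one inference, and if it is one, then it occurs only above that inference.

We write proofs as terms, such as
$\cut(\exists_t(\psi_1),\forall_\alpha(\psi_2))$, and we disregard the order
of the premises of a cut.

\begin{defi}
The \emph{reduction steps} are the following, together with their symmetric
variants:
\[
\begin{array}{lrcl}
\text{(ax)}&\cut(\psi,\ax)&\to&\psi\\[.4ex]
\text{(qu)}&\cut(\exists_t(\psi_1),\forall_\alpha(\psi_2))&\to&
   \cut(\psi_1,\psi_2\subst{\alpha}{t})\\[.4ex]
\text{(pr)}&\cut(\land(\psi_1,\psi_2),\lor(\psi_3))&\to&
   \cut(\psi_2,\cut(\psi_1,\psi_3))\\[.4ex]
\text{(co)}&\cut(\ct(\psi_1),\psi_2)&\to&
   \ct^*(\cut(\cut(\psi_1,\psi_2'),\psi_2''))\\[.4ex]
\text{(we)}&\cut(\wk(\psi_1),\psi_2)&\to&\wk^*(\psi_1)\\[.4ex]
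\text{(pe)}&\cut(\rr(\psi_1),\chi)&\to&\rr(\cut(\psi_1,\chi))\\[.4ex]
&\cut(\rr(\psi_1,\psi_2),\chi)&\to&\rr(\psi_1,\cut(\psi_2,\chi))
\end{array}
\]
In the first five steps, the inferences displayed above the cut have the cut
formula as a main formula. In (pe) the cut formula belongs to the context of
$\rr$, which may be any inference, including a cut. In (co), $\psi_2'$ and
$\psi_2''$ are copies of $\psi_2$ with fresh eigenvariables, and $\ct^*$
contracts the two copies of the context coming from $\psi_2$. In (we), $\wk^*$
adds the context of $\psi_2$ by weakening.

We write $\pi\cred\pi'$ if $\pi'$ is obtained from $\pi$ by finitely many steps
applied to subproofs, and $\pi\credne\pi'$ if (we) is not among them. A proof
is \emph{normal} if no step other than (we) applies to it. A \emph{normal
form} of $\pi$ is a normal proof $\pi'$ with $\pi\credne\pi'$.
\end{defi}

The steps preserve regularity. Call a premise of a cut \emph{ready} if it ends
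with a weakening, a logical inference or $\top$ whose main formula is the cut
formula. Call a cut \emph{stuck} if both premises are ready and at least one of
them ends with a weakening. By inspection of the steps, a proof is normal iff
all its cuts are stuck. In particular, the normal forms of a weakening-free
proof are cut-free.

\begin{lem}\label{lem.wn}
Every proof has a normal form, and every proof $\cred$-reduces to a cut-free
proof.
\end{lem}

\begin{proof}
For the first statement it suffices to show that a cut on $A$ between two
normal proofs has a normal form. We use induction on the number of connectives
and quantifiers in $A$, and the following claim.

\emph{Let $\chi$ be a normal proof of $\dual A,\Delta$ such that
$\cut(\varphi,\chi)$ has a normal form whenever $\varphi$ is normal and ready.
Let $\psi$ be a normal proof with $n$ distinguished occurrences of $A$ in its
conclusion. Then the proof obtained by cutting each of them with a copy of
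$\chi$ has a normal form.}

The claim is proved by induction on the height of $\psi$. We may assume
$n\geq1$, and we may reorder the $n$ cuts by (pe). If $\psi$ is an axiom, then
$n=1$ and we apply (ax). Otherwise let $\rr$ be the last inference of $\psi$.
\begin{itemize}
\item If $\rr$ is not a cut and its main formula is not distinguished, permute
the $n$ cuts above $\rr$ and use the induction hypothesis.
\item If $\rr$ is a cut, then it is stuck. Permute the $n$ cuts above $\rr$ and
above the inferences that introduce its cut formulas, and use the induction
hypothesis. Afterwards $\rr$ is stuck again.
\item If $\rr$ contracts a distinguished occurrence, apply (co) to the cut on
that occurrence and permute the other cuts above the new contractions. Then use
the induction hypothesis for the premise of $\rr$, with $n+1$ distinguished
occurrences.
\item Otherwise $\rr$ is a weakening, a logical inference or $\top$ with a
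distinguished main formula. Permute the other $n-1$ cuts above $\rr$ and
normalize them by the induction hypothesis. The assumption on $\chi$ applies to
the remaining cut.
\end{itemize}

Now a cut on $A$ between two normal and ready premises is either stuck, or (qu)
or (pr) turns it into cuts on smaller formulas, which we normalize from top to
bottom. By the claim, a cut on $A$ between normal proofs therefore has a normal
form as soon as one premise is ready. So every normal $\chi$ satisfies the
assumption of the claim, and a second application of the claim finishes the
induction.

For the second statement, note that applying (we) to a lowermost cut of a
normal proof gives a normal proof with fewer cuts.
\end{proof}

Next we record the witnesses that a proof chooses. For each occurrence $q$ of a
quantifier in the end-sequent, take a new function symbol $g_q$. An
\emph{end-inference} is a quantifier inference whose main formula is an
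ancestor of the end-sequent.

\begin{defi}
Consider an end-inference that introduces the quantifier $q$, and follow its
main formula down to the end-sequent. Let $t_1,\dots,t_n$ be the witnesses,
outermost first, of the $\exists$-inferences applied to this formula on the way,
including the inference itself if $q$ is existential. The \emph{tag} of the
inference is the term $g_q(t_1,\dots,t_n)$.

Let $\rho$ be the substitution that repeatedly replaces the eigenvariable of
each universal end-inference by its tag. It is well defined, since a tag
contains only eigenvariables of lower inferences. The \emph{Herbrand-set} of a
proof $\pi$ is
\[
\Hs(\pi)=\{\tau\rho\mid \tau\text{ is a tag in }\pi
\text{ and }\tau\rho\text{ contains no cut-eigenvariable}\}.
\]
We call $\pi$ \emph{Herbrand-confluent} if all its normal forms have the same
Herbrand-set.
\end{defi}

For a cut-free proof of $\exists x_1\cdots\exists x_n\,A$ with $A$
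quantifier-free, the tags of the innermost quantifier list the instances of the
usual Herbrand-disjunction. In general a finite set $X$ of terms determines an
\emph{expansion} of the end-sequent. Proceeding from the outside inwards, with
$\vec t$ the witnesses chosen so far, replace $\exists x\,B$ at $q$ by the
disjunction of all $B\subst{x}{t}$ with $g_q(\vec t,t)\in X$, and replace
$\forall x\,B$ at $q$ by $B\subst{x}{g_q(\vec t\,)}$. We call $X$ a
\emph{Herbrand-disjunction} if the disjunction of the resulting formulas is a
tautology. This property passes to finite supersets. If $\pi$ is cut-free, then
$\Hs(\pi)$ has it, by a routine induction; $\Hs(\pi)$ is then the expansion
tree~\cite{Mil87} of $\pi$ in Skolemized form.

\begin{rem}
The substitution $\rho$ plays the role of the canonical variable names
of~\cite{HS13}. A stuck cut may have eigenvariables that never receive a value.
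We discard the terms that contain them, just as the language of a grammar
in~\cite{HS13} omits terms that contain non-terminals. The Herbrand-sets
of~\cite{HS13} also carry some propositional information, such as which
subformulas stem from weakening. We keep only the witnesses, since that
information is not stable under reduction: (ax) can replace a literal that
comes from an axiom by one that comes from a weakening.
\end{rem}

\section{Tame Proofs}\label{sec.tame}

\begin{defi}
A \emph{polarization} of a proof marks, in every cut formula, each subformula
occurrence that contains a quantifier as \emph{positive} or \emph{negative}.
Corresponding subformulas of the two cut formulas of a cut must get opposite
marks. The marks are inherited by ancestors. A cut-ancestor that contains a
quantifier is thus positive or negative, and we call it \emph{polarized}. All
other formula occurrences are \emph{neutral}. In the \emph{standard}
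polarization, the negative subformulas are those with outermost symbol
$\forall$ or $\land$.
\end{defi}

A polarization of $\pi$ induces one on every reduct of $\pi$, since the cuts
created by (qu) and (pr) inherit the marks of the subformulas.

\begin{defi}\label{def.tame}
A polarization is \emph{tame} if
\begin{enumerate}
\item[(T1)] no contraction has a negative main formula, and
\item[(T2)] no logical inference with a negative main formula has a negative
formula in its context.
\end{enumerate}
A proof is \emph{tame} if it has a tame polarization.
\end{defi}

There is no condition on quantifier-free cuts, on weakening, or on the
end-sequent.

\begin{obs}\label{obs.simple}
Call a proof with prenex cut formulas \emph{simple} if every cut-ancestor that
begins with $\forall$ is the main formula of a $\forall$-inference. For cut
formulas with at most one quantifier, this is the definition of~\cite{HS13}.
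Under the standard polarization, a negative occurrence in a simple proof is
neither the main formula of a contraction nor part of a context. Hence simple
proofs are tame.
\end{obs}

In~\cite{HS13} it is pointed out that simplicity can be achieved by inverting
$\forall$-inferences. The same idea works for arbitrary cut formulas.

\begin{prop}\label{prop.taming}
For every proof $\pi$ there is a tame proof of the same sequent, each of whose
cut formulas arises from a cut formula of $\pi$ by substituting variables for
variables.
\end{prop}

\begin{proof}
We use the standard polarization. A \emph{derivation} is a proof in which
formulas of the conclusion may be polarized too, as in a subproof. Eigenvariables
are renamed whenever necessary. Define the \emph{components} of a formula as
follows. A positive or neutral formula is its own only component. The
components of a negative $B\land C$ are those of $B$ and those of $C$. The
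components of a negative $\forall x\,B$ are those of the formulas
$B\subst{x}{\beta}$, for all variables $\beta$. No component is negative. We
have:
\begin{enumerate}
\item[$(*)$] If $\Delta$ contains no negative formula, and $\Delta,C$ has a tame
derivation for every component $C$ of $A$, then $\Delta,A$ has a tame
derivation.
\end{enumerate}
This follows by induction on $A$. For $\forall$ use a fresh variable, and for
$\land$ contract the two copies of $\Delta$ afterwards. No cuts are added.

Let $\psi$ be a derivation, and choose a component of each formula in its
conclusion. We show by induction on the height of $\psi$ that the resulting
sequent has a tame derivation with cut formulas as required. For $\psi=\pi$ this
is the proposition. Let $\Gamma^*$ consist of the components chosen for the
context of the last inference.

Axioms and $\top$ are unchanged. For a weakening, add the chosen component by
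weakening. For a contraction, choose the same component for both auxiliary
formulas and contract. A logical inference with a neutral main formula is simply
repeated. If the main formula is a negative $\forall x\,B$, the chosen component
is one of some $B\subst{x}{\beta}$, and we apply the induction hypothesis to the
premise with $\beta$ in place of the eigenvariable. If it is a negative
conjunction, we apply the induction hypothesis to the premise to which the
chosen component belongs, and add the rest of $\Gamma^*$ by weakening. For a cut
or a positive $\exists$-inference, we rebuild the auxiliary formulas by the
induction hypothesis and $(*)$, and repeat the inference.

It remains to treat a positive $B\lor C$. For each component $B'$ of $B$, the
induction hypothesis and $(*)$ give $\Gamma^*,B',C$. Adding $B$ by weakening and
applying $\lor$ gives $\Gamma^*,B',B\lor C$. By $(*)$ we obtain
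$\Gamma^*,B,B\lor C$. Now add $C$ by weakening, apply $\lor$, and contract the
two copies of $B\lor C$.
\end{proof}

\section{Proofs and Processes}\label{sec.processes}

Let $\D$ be the complete lattice of all sets of terms, where terms may contain
the symbols $g_q$. A \emph{valuation} $v$ maps the free variables to $\D$, and
valuations are ordered pointwise. The value $t^v\in\D$ of a term is given by
\[
\alpha^v=v(\alpha)\qquad\text{and}\qquad
f(t_1,\dots,t_n)^v=\{f(u_1,\dots,u_n)\mid u_i\in t_i^v\text{ for all }i\}.
\]
It is monotone in $v$, and $(t\subst{\alpha}{s})^v=t^{v[\alpha:=s^v]}$. We write
$v_0$ for the valuation $\alpha\mapsto\{\alpha\}$, and $0$ for the least element
of any lattice.

\begin{defi}
An \emph{interface} is a finite set of \emph{ports}. Each port is an input or an
output, and takes its values in a given complete lattice. A \emph{process} over
an interface is a monotone function which maps values for the inputs to values
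for the outputs together with an element of $\D$, called the \emph{yield}.
\end{defi}

Ordered pointwise, the processes over an interface form a complete lattice. Its
least element always has empty yield and $0$ at every output.

A \emph{network} consists of finitely many processes and of wires. A wire joins
an output to an input with the same lattice, and each port lies on at most one
wire. A network defines a process over its unwired ports, as follows. Given
values for the unwired inputs, the wires receive the least values such that each
wire carries what its source puts out. These exist by the Knaster--Tarski
theorem. They determine the unwired outputs, and the yield is the union of the
yields of all members. We use two standard facts about least fixed points.
\begin{enumerate}
\item[(N1)] The process of a network is monotone in its members.
\item[(N2)] It does not change if a subnetwork is replaced by its process. This
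is Beki\'c's lemma~\cite{Bek84}, by which a simultaneous least fixed point can be
computed one group of unknowns at a time.
\end{enumerate}
For two processes joined by a single wire, one just evaluates the source first
and the target afterwards.

\begin{defi}
By induction on a polarized formula $A$, we define a complete lattice $\Sp(A)$
and the \emph{inner interface} of $A$. The inner interface has a port with
lattice $\Sp(B)$ for each immediate subformula $B$ that contains a quantifier.
This port is an output if $B$ is negative and an input if $B$ is positive. If
$A$ begins with a quantifier, there is also a \emph{term port} with lattice
$\D$, which is an output for $\exists$ and an input for $\forall$. For negative
$A$, we let $\Sp(A)=\Sp(\dual A)$ be the lattice of processes over the inner
interface of $A$.

The \emph{interface of a sequent} has a port with lattice $\Sp(A)$ for each
polarized occurrence $A$ in it. Again this is an output if $A$ is negative and
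an input if $A$ is positive.
\end{defi}

The inner interfaces of $A$ and $\dual A$ have the same ports with opposite
directions, and they do not depend on the terms in $A$.

From now on proofs are equipped with a polarization, which need not be tame.
A subproof keeps the marks and the tags that it has in the whole proof.
Substitutions act on tags too, and a variable in a tag counts as occurring in
the subproof. In a reduction step, every end-inference of the contractum then
has the tag of the inference it stems from, up to the substitution in (qu) and
the renaming in (co).

\begin{defi}\label{def.den}
For a subproof $\psi$ and a valuation $v$, the process $\den{\psi}{v}$ over the
interface of the conclusion of $\psi$ is defined according to the last
inference.
\begin{enumerate}
\item For $\ax$ and $\top$ there are no ports, and the yield is empty.
\item A weakening behaves like its premise. A new input is ignored, and a new
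output is~$0$.
\item A contraction behaves like its premise. An input at the main formula is
passed to both auxiliary formulas. An output at the main formula is the
\emph{meet} of the outputs at the auxiliary formulas.
\item A cut is the network of its two premises, with a wire between the cut
formulas if they are polarized.
\item A logical inference with a neutral main formula is the network of its
premises, without wires. If it is an end-inference with tag $\tau$, then
$\tau^v$ is added to the yield, and in the case of $\forall_\alpha$ the premise
is taken under $v[\alpha:=\tau^v]$.
\item For a logical inference with a polarized main formula $A$, we first define
its \emph{body}. This is a process whose ports are those of the context and
those of the inner interface of $A$. The body of $\lor(\psi_1)$ is
$\den{\psi_1}{v}$. The body of $\land(\psi_1,\psi_2)$ is the network of
$\den{\psi_1}{v}$ and $\den{\psi_2}{v}$ without wires. The body of
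$\exists_t(\psi_1)$ is $\den{\psi_1}{v}$ with the constant output $t^v$ at the
term port. The body of $\forall_\alpha(\psi_1)$ behaves like
$\den{\psi_1}{v[\alpha:=U]}$ on input $U$ at the term port.
\begin{enumerate}
\item Let $A$ be positive. An input $k$ at $A$ is a process over the inner
interface of $\dual A$. On this input, $\den{\psi}{v}$ behaves like the network
of the body and $k$ in which corresponding inner ports are wired together.
\item Let $A$ be negative, let $b$ be the body, and let $\vec x$ be the inputs
at the context. The output at $A$ is the process $b[\vec x]\in\Sp(A)$ obtained
from $b$ by fixing $\vec x$ and forgetting the outputs at the context. The yield
and the outputs at the context are those of $b$ on $\vec x$ and on $0$ at all
inner inputs.
\end{enumerate}
\end{enumerate}
For a whole proof $\pi$ the end-sequent has no ports, and we write $\Hcont{\pi}$
for the yield of $\den{\pi}{v_0}$.
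\end{defi}

Informally, the negative side of a cut supplies a procedure, and the positive
side calls it once for each inference that introduces the cut formula. In
addition, every procedure is run once on empty arguments. This accounts for the
fact that a subproof is not erased even if it is never called.

\begin{exa}
Consider a cut between $\exists x\,P(x)$, introduced with the witnesses $a$ and
$b$ and then contracted, and $\forall x\,\dual P(x)$, introduced by
$\forall_\alpha$ above which there is a tag $g(\alpha,\alpha)$. Under the
standard polarization, the wire carries a monotone map $k\colon\D\to\D$, to
whose value $k(U)$ the tag contributes $\{g(u,u')\mid u,u'\in U\}$. This map is
applied to $\{a\}$ and to $\{b\}$ separately. So we obtain $g(a,a)$ and $g(b,b)$
but not $g(a,b)$. In~\cite{HS13} the same effect is achieved by rigid
non-terminals.
\end{exa}

\begin{lem}\label{lem.den_basic}
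\leavevmode
\begin{enumerate}
\item $\den{\psi}{v}$ is a process and is monotone in $v$. It depends only on
the values of those variables of $\psi$ that are not eigenvariables of $\psi$,
and it is not affected by renaming eigenvariables.
\item If no eigenvariable of $\psi$ equals $\alpha$ or occurs in $t$, then
$\den{\psi\subst{\alpha}{t}}{v}=\den{\psi}{v[\alpha:=t^v]}$.
\item If a subproof $\psi$ of $\pi$ is replaced by $\psi'$, where
$\den{\psi}{v}\le\den{\psi'}{v}$ for all $v$, then $\Hcont{\pi}$ does not
decrease.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on proofs. Each clause of Definition~\ref{def.den} is monotone in
the inputs and in the processes of the premises, by (N1). The valuation enters
only through the values of witnesses and tags, and it is overwritten at
eigenvariables.
\end{proof}

\section{Processes and Cut-Elimination}\label{sec.lower}

In this section we show that $\Hcont{\pi}$ is a lower bound on the Herbrand-sets
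of the normal forms of $\pi$. Tameness is not assumed.

\begin{lem}\label{lem.grow}
If $\pi\credne\pi'$, then $\Hcont{\pi}\subseteq\Hcont{\pi'}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem.den_basic}(3) it suffices to show, for each step other than
(we) and each $v$, that the process of the redex is below that of the
contractum.

\emph{Step (ax).} Literals are neutral, so the two processes are equal.

\emph{Steps (qu) and (pr).} If the cut formula is neutral, then the step is (pr)
and both sides are the network of the three subproofs without wires. Otherwise
let $b^-$ and $b^+$ be the bodies of the inferences that introduce the negative
and the positive cut formula. The contractum denotes the network of $b^-$ and
$b^+$ with corresponding inner ports wired together. For (pr) this is (N2). For
(qu), the wire between the term ports carries $t^v$, and we use
Lemma~\ref{lem.den_basic}(2).

Fix the inputs, and let $\vec x$ be those at the context of $b^-$. In the redex
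the cut carries $b^-[\vec x]$, which is then wired to $b^+$. The inner wires
obey the same equations as in the contractum, so they carry the same values.
Hence the outputs at the context of $b^+$ agree. The yield of the redex is that
of the contractum together with the yield of $b^-$ on $\vec x$ and $0$, and the
latter adds nothing, by monotonicity. The outputs at the context of $b^-$ are
computed from $\vec x$ and $0$ in the redex, and from $\vec x$ and the values on
the inner wires in the contractum. So they can only grow.

\emph{Step (co).} Suppose that the contracted formula is neutral or positive.
Then $\psi_2'$ and $\psi_2''$ receive the same inputs as $\psi_2$, and so they
have the same outputs and the same yield. Since union and meet are idempotent,
the two processes are equal.

Suppose that it is negative, and let $k'$ and $k''$ be the outputs of $\psi_1$
at its two copies. In the redex, $\psi_2$ receives the meet of $k'$ and $k''$.
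In the contractum, one copy of $\psi_2$ receives $k'$ and the other $k''$. By
monotonicity, the yield and the outputs of each copy are at least those of
$\psi_2$ in the redex. The same then holds for the union of the yields and the
meet of the outputs.

\emph{Step (pe).} If $\rr$ has an eigenvariable, it does not occur in $\chi$, so
its value has no effect on the process of $\chi$. If $\rr$ is a weakening or a
contraction, it acts only on ports that the cut does not touch, and the two
processes are equal. If $\rr$ is a cut or a logical inference with a neutral
main formula, they are equal by (N2).

Now let $\rr$ be a logical inference with a polarized main formula, and let $b$
be its body in the redex. Its body $b'$ in the contractum is the network of $b$
and $\den{\chi}{v}$, with a wire between the cut formulas if they are polarized.
If the main formula is positive and receives $k$, then both sides are the
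network of $k$, $b$ and $\den{\chi}{v}$, by (N2).

If the main formula is negative, fix the inputs of the conclusion. On both
sides, the yield and the outputs at the context are those of $b'$ with $0$ at
the inner inputs. It remains to compare the two processes put out at the main
formula. Either $b$ receives nothing from $\chi$, or it receives a value that
does not depend on the inner inputs and is the same on both sides. So these two
processes have the same outputs, and the yield of the second is that of the
first together with a yield of $\chi$. Hence the first is below the second.
\end{proof}

For a proof $\pi$, define the valuation $v_\pi$ from the root upwards. Let
$v_\pi(\alpha)=\emptyset$ for a cut-eigenvariable $\alpha$, let
$v_\pi(\alpha)=\tau^{v_\pi}$ for the eigenvariable of an end-inference with tag
$\tau$, and let $v_\pi(\alpha)=\{\alpha\}$ otherwise. Then $\tau^{v_\pi}$ is
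empty if $\tau\rho$ contains a cut-eigenvariable, and is $\{\tau\rho\}$
otherwise. Therefore
\begin{equation}\label{eq.H}
\Hs(\pi)=\bigcup\{\tau^{v_\pi}\mid\tau\text{ is a tag in }\pi\}.
\end{equation}

\begin{lem}\label{lem.normal}
If $\pi$ is normal, then $\Hcont{\pi}\subseteq\Hs(\pi)$.
\end{lem}

\begin{proof}
The valuations $v_0$ and $v_\pi$ differ only on eigenvariables of $\pi$. So it
suffices to show, by induction on a subproof $\psi$, that the yield of
$\den{\psi}{v_\pi}$ is contained in $\Hs(\pi)$ when all inputs are $0$. We check
that the premises are again evaluated under $v_\pi$ and on inputs $0$.

This is clear for weakenings, contractions and neutral logical inferences, and
the tags added to the yield are covered by~\eqref{eq.H}. A negative logical
inference evaluates its body on $0$ by definition. A positive one is wired to
the least process, which has empty yield and sends $0$ to all inner inputs. In
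both cases an eigenvariable receives $\emptyset$, which is its value under
$v_\pi$. Finally, every cut is stuck. If it has a wire, then either the negative
cut formula is introduced by weakening and the wire carries $0$, or the positive
one is and the value on the wire is ignored.
\end{proof}

\begin{cor}\label{cor.lower}
For every proof $\pi$, every polarization of $\pi$ and every normal form $\pi'$
of $\pi$, we have $\Hcont{\pi}\subseteq\Hs(\pi')$.
\end{cor}

\begin{proof}
Combine Lemmas~\ref{lem.grow} and~\ref{lem.normal}.
\end{proof}

\section{Safety and Cut-Elimination}\label{sec.upper}

We now turn to the upper bound. Fix a set $X\in\D$. A \emph{labelling} of an
interface assigns a value, its \emph{label}, to every port. A process
\emph{respects} a labelling if, on the labels of the inputs, its yield is
contained in $X$ and each output is below its label. If $p\le p'$ and $p'$
respects a labelling, then so does $p$. Note that the inner interfaces of $A$
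and $\dual A$ have the same labellings.

\begin{defi}\label{def.safe}
Let $\psi$ be a subproof, $v$ a valuation and $\ell$ a labelling of the
interface of the conclusion of $\psi$. We define when $\psi$ is \emph{safe under
$v$ and $\ell$} according to its last inference. In all clauses, the context of
a premise keeps the labels given by $\ell$.
\begin{enumerate}
\item The inferences $\ax$ and $\top$ are safe.
\item A weakening is safe if its premise is.
\item A contraction is safe if its premise is, where both auxiliary formulas get
the label of the main formula if that is polarized.
\item A cut is safe if both premises are safe for some common label on the two
cut formulas. No label is needed if they are neutral.
\item A logical inference with a neutral main formula is safe if its premises
are. For an end-inference with tag $\tau$ we require in addition that
$\tau^v\subseteq X$, and in the case of $\forall_\alpha$ the premise is taken
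under $v[\alpha:=\tau^v]$.
\item Consider a logical inference with a polarized main formula $A$, and let
$s\in\Sp(A)$ be the label of $A$. A labelling $e$ of the inner interface of $A$
\emph{fits} the inference if the premises are safe when the auxiliary formulas
are labelled by $e$. Here, with $U$ the label of the term port, the premise of
$\forall_\alpha$ is taken under $v[\alpha:=U]$, and for $\exists_t$ we require
in addition that $t^v\subseteq U$.
\begin{enumerate}
\item If $A$ is positive, the inference is safe if some labelling respected by
$s$ fits it.
\item If $A$ is negative, the inference is safe if every labelling respected by
$s$ fits it, and at least one labelling, respected by $s$ or not, fits it.
\end{enumerate}
\end{enumerate}
We say that $X$ \emph{bounds} a proof $\pi$ if $\pi$ is safe under $v_0$ and the
empty labelling.
\end{defi}

The label of a cut can be read as a contract. It describes a set of calls, the
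positive side makes only such calls, and the negative side handles all of them
without leaving $X$.

\begin{lem}\label{lem.safe_basic}
\leavevmode
\begin{enumerate}
\item If $\psi$ is safe under $v$ and $\ell$, and $v'\le v$, then $\psi$ is safe
under $v'$ and $\ell$. Safety depends only on the values of those variables of
$\psi$ that are not eigenvariables of $\psi$, and it is not affected by renaming
eigenvariables.
\item If no eigenvariable of $\psi$ equals $\alpha$ or occurs in $t$, then
$\psi\subst{\alpha}{t}$ is safe under $v$ and $\ell$ iff $\psi$ is safe under
$v[\alpha:=t^v]$ and $\ell$.
\item Let $X$ bound $\pi$, and replace a subproof $\psi$ by some $\psi'$ that is
safe under all $v$ and $\ell$ under which $\psi$ is. Then $X$ bounds the
resulting proof.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on proofs. The valuation is tested only in the conditions
$\tau^v\subseteq X$ and $t^v\subseteq U$, and the safety of premises occurs only
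positively in Definition~\ref{def.safe}.
\end{proof}

\begin{lem}\label{lem.preserve}
If $X$ bounds $\pi$ and $\pi\cred\pi'$, then $X$ bounds $\pi'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem.safe_basic}(3) it suffices to consider a redex that is safe
under $v$ and $\ell$, and to show the same for its contractum. Let $s$ be a
label of the cut that witnesses the safety of the redex, if the cut formulas are
polarized.

For (ax), (we), and (pr) with neutral cut formulas, the remaining subproofs keep
their labels. For (co), we give both new cuts the label $s$, and both copies of
$\psi_2$ the labels that $\psi_2$ had.

Consider (qu) or (pr) with polarized cut formulas. Since the positive inference
is safe, it is fitted by some labelling $e$ that $s$ respects. Since the negative
inference is safe, $e$ fits it too. We label the new cuts according to $e$. For
(pr) this is all. For (qu), let $U$ be the label of the term port. Then
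$t^v\subseteq U$, and $\psi_2$ is safe under $v[\alpha:=U]$. By
Lemma~\ref{lem.safe_basic}(1) it is safe under $v[\alpha:=t^v]$, so
$\psi_2\subst{\alpha}{t}$ is safe under $v$, with the same labels.

For (pe), we keep the label $s$ on the permuted cut. The proof $\chi$ is safe
with this label, whatever value an eigenvariable of $\rr$ may have. So whenever
the premises of $\rr$ in the redex are safe for some labels on the auxiliary
formulas and some value of the eigenvariable, the premises of $\rr$ in the
contractum are safe for the same choice. In particular, every labelling that
fitted $\rr$ still fits it. The conditions on witnesses and tags are unchanged.
Hence the contractum is safe.
\end{proof}

\begin{lem}\label{lem.bound_H}
If $X$ bounds $\pi$, then $\Hs(\pi)\subseteq X$.
\end{lem}

\begin{proof}
We show from the root upwards that every subproof is safe under $v_\pi$ and some
labelling. For $\pi$ itself this holds because $v_0$ and $v_\pi$ differ only on
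eigenvariables. Suppose that an inference is safe under $v_\pi$. Each clause of
Definition~\ref{def.safe} then provides labels for which its premises are safe;
in clause (6) we use that at least one labelling fits. The valuation is either
$v_\pi$, or $v_\pi[\alpha:=U]$ for a cut-eigenvariable $\alpha$. In the second
case $v_\pi\le v_\pi[\alpha:=U]$, and Lemma~\ref{lem.safe_basic}(1) applies.
Thus $\tau^{v_\pi}\subseteq X$ for every tag $\tau$, and we conclude
by~\eqref{eq.H}.
\end{proof}

The next lemma connects the two bounds. It is the only place where tameness is
used.

\begin{lem}\label{lem.meet}
If the polarization of $\pi$ is tame, then $\Hcont{\pi}$ bounds $\pi$.
\end{lem}

\begin{proof}
Let $X=\Hcont{\pi}$. We show by induction on a subproof $\psi$, for all $v$ and
$\ell$:
\[
\text{if $\den{\psi}{v}$ respects $\ell$, then $\psi$ is safe under $v$ and
$\ell$.}
\]
For $\psi=\pi$ and $v=v_0$ this is the lemma.

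The inferences $\ax$ and $\top$ are always safe. For a weakening or a neutral
logical inference, the processes of the premises respect the inherited labels,
and the value of a tag is part of the yield and hence contained in $X$. By (T1),
the main formula of a contraction is neutral or an input, so the process of the
premise respects the labels required in clause (3). For a cut with a wire, we
take as label the value on the wire when the inputs are given by $\ell$. Then
the processes of both premises respect their labellings, as they also do if
there is no wire. In all these cases the induction hypothesis applies.

Now consider a logical inference with a polarized main formula $A$, labelled by
$s$, and let $b$ be its body. The induction hypothesis and the definition of the
body give:
\begin{enumerate}
\item[$(\dagger)$] If $b$ respects the labelling that consists of $\ell$ on the
context and $e$ on the inner interface, then $e$ fits the inference.
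\end{enumerate}

If $A$ is positive, let $e$ consist of the values on the inner wires of the
network of $b$ and $s$, when the other inputs are given by $\ell$. This network
has its yield in $X$ and its outputs below their labels. So $s$ respects $e$,
and $e$ fits by $(\dagger)$.

If $A$ is negative, then by (T2) all ports of the context are inputs. Let
$\vec x$ be their labels. That $\den{\psi}{v}$ respects $\ell$ means that
$b[\vec x]\le s$ and that the yield of $b[\vec x]$ on inputs $0$ is contained in
$X$. Every labelling respected by $s$ is therefore respected by $b[\vec x]$. As
there are no outputs at the context, it fits by $(\dagger)$. Finally, label the
inner inputs by $0$ and the inner outputs by the corresponding outputs of
$b[\vec x]$. This labelling is respected by $b[\vec x]$, so it fits as well.
\end{proof}

\section{Herbrand-Content}\label{sec.content}

\begin{defi}
The \emph{Herbrand-content} of a tame proof $\pi$ is the set $\Hcont{\pi}$,
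computed with respect to a tame polarization.
\end{defi}

The name is taken from~\cite{HS13}. Since normal forms exist, part (3) of the
following theorem shows that the Herbrand-content is finite and does not depend
on which tame polarization is chosen.

\begin{theorem}\label{thm.main}
Let $\pi$ be a tame proof of any sequent, with arbitrary cut formulas. Fix a
tame polarization of $\pi$, and give its reducts the induced polarizations, tame
or not.
\begin{enumerate}
\item If $\pi\cred\pi'$, then $\Hs(\pi')\subseteq\Hcont{\pi}$ and
$\Hcont{\pi'}\subseteq\Hcont{\pi}$.
\item If $\pi\credne\pi'$, then $\Hcont{\pi'}=\Hcont{\pi}$.
\item If $\pi'$ is a normal form of $\pi$, then $\Hs(\pi')=\Hcont{\pi}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem.meet} and~\ref{lem.preserve}, $\Hcont{\pi}$ bounds every
reduct of $\pi$. By Lemma~\ref{lem.bound_H} it therefore contains the
Herbrand-set of every reduct. Given $\pi\cred\pi'$, choose a normal form $\pi''$
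of $\pi'$ by Lemma~\ref{lem.wn}. Corollary~\ref{cor.lower} gives
$\Hcont{\pi'}\subseteq\Hs(\pi'')\subseteq\Hcont{\pi}$. This proves (1). Part (2)
follows from (1) and Lemma~\ref{lem.grow}, and part (3) follows from (1) and
Corollary~\ref{cor.lower}.
\end{proof}

\begin{cor}\label{cor.confluence}
Every tame proof is Herbrand-confluent. In particular, this holds for all simple
proofs with $\Sigma_n$-cuts, for every $n$.
\end{cor}

\begin{proof}
Use Theorem~\ref{thm.main}(3) and Observation~\ref{obs.simple}.
\end{proof}

This proves the conjecture of Hetzl and Stra\ss burger. Their description of the
erasing reduction carries over too.

\begin{cor}
The Herbrand-content of a tame proof $\pi$ is a Herbrand-disjunction of its
end-sequent, and it contains the Herbrand-set of every cut-free proof $\pi'$
with $\pi\cred\pi'$.
\end{cor}

\begin{proof}
The inclusion is Theorem~\ref{thm.main}(1). By Lemma~\ref{lem.wn} there is at
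least one such $\pi'$, and a finite superset of a Herbrand-disjunction is a
Herbrand-disjunction.
\end{proof}

\section{The Limits of Herbrand-Confluence}\label{sec.limits}

All proofs in this section are weakening-free, so their normal forms are
cut-free. We suppress the contractions that (co) applies to ancestors of the
end-sequent. They have no effect on processes, and cuts can be permuted over
them. Copies of a subproof are understood to have fresh eigenvariables. Since the
reduction ignores polarities, we are free to polarize each reduct afresh.

\begin{prop}\label{prop.sharp}
Neither condition of Definition~\ref{def.tame} can be omitted:
\begin{enumerate}
\item There is a proof with one $\Sigma_1$-cut that has a polarization
satisfying \textup{(T2)} and is not Herbrand-confluent.
\item There is a proof with one $\Sigma_1$-cut and one $\Sigma_2$-cut whose
standard polarization satisfies \textup{(T1)} and that is not
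Herbrand-confluent.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm.main} and Lemma~\ref{lem.wn}, it suffices in each case to
find two tame $\credne$-reducts with different Herbrand-content. Let $a$ and $b$
be constants. We use the proofs
\[
\begin{array}{lcl}
\psi=\land(\exists_a(\ax),\exists_b(\ax))&\text{of}&
 \exists x\,P(x),\ \exists x\,P(x),\ \dual P(a)\land\dual P(b),\\[.5ex]
\varphi=\exists_\gamma(\exists_\delta(\land(\ax,\ax)))&\text{of}&
 \dual P(\gamma),\ \dual P(\delta),\ \exists y\exists z\,(P(y)\land P(z)).
\end{array}
\]
The last formula of each sequent will belong to the end-sequent. Write
$g(\gamma,\delta)$ for the tag of $\exists_\delta$.

(1) Let $\chi=\ct(\forall_\gamma(\forall_\delta(\varphi)))$, which proves
$\forall x\,\dual P(x)$ in a neutral context, and let
$\pi_1=\cut(\ct(\psi),\chi)$. If $\exists x\,P(x)$ is marked negative, then (T2)
holds. Reducing the contraction on the existential side gives
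\[
\cut(\cut(\psi,\chi),\chi),
\]
which is tame for this marking. In one copy of $\chi$ both eigenvariables
receive $\{a\}$, and in the other both receive $\{b\}$. So $g(a,b)$ is not in
the Herbrand-content. Reducing the contraction on the universal side instead,
and permuting, gives
\[
\cut\bigl(\ct(\psi),\forall_\gamma(\cut(\ct(\psi),\forall_\delta(\varphi)))\bigr),
\]
which is tame for the standard polarization. Here $\gamma$ and $\delta$ receive
$\{a\}$ and $\{b\}$ independently, so $g(a,b)$ is in the Herbrand-content.

(2) Let $K=\exists x\forall y\,\dual P(y)$. We use the proofs
\[
\begin{array}{lcl}
\kappa=\exists_a(\forall_\gamma(\exists_a(\forall_\delta(\varphi))))&\text{of}&
 K,\ K,\ \exists y\exists z\,(P(y)\land P(z)),\\[.5ex]
\theta=\forall_\alpha(\exists_\beta(\ax))&\text{of}&
 \dual P(\beta),\ \dual K.
\end{array}
\]
Let $\pi_2=\cut(\ct(\psi),\cut(\ct(\kappa),\forall_\beta(\theta)))$, where the
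inner cut is on $K$ and the outer one on $\exists x\,P(x)$. No universal formula
is contracted, so the standard polarization satisfies (T1). One permutation
gives
\[
\cut\bigl(\ct(\psi),\forall_\beta(\cut(\ct(\kappa),\theta))\bigr),
\]
which is tame for the standard polarization. In each evaluation of the body of
$\forall_\beta$, the variables $\gamma$ and $\delta$ receive only the value of
$\beta$ or $\emptyset$. So $g(a,b)$ is not in the Herbrand-content.

On the other hand, $\pi_2$ permutes to $\cut(\ct(\kappa),\omega)$ with
$\omega=\cut(\ct(\psi),\forall_\beta(\theta))$. Applying (co) and permuting
gives
\[
\cut\bigl(\exists_a(\forall_\gamma(\cut(\exists_a(\forall_\delta(\varphi)),\omega))),
\omega\bigr).
\]
This proof is tame if we mark $K$, its subformula $\forall y\,\dual P(y)$, and
$\forall x\,\dual P(x)$ as negative. One copy of $\omega$ sends $\{a\}$ and
$\{b\}$ to $\gamma$, and for each of these the other copy sends $\{a\}$ and
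$\{b\}$ to $\delta$. So $g(a,b)$ is in the Herbrand-content.
\end{proof}

\begin{rem}
For non-prenex cut formulas, one might try to define simplicity by asking that
the invertible rules $\forall$ and $\lor$ be applied to cut-ancestors as low as
possible. This would not suffice. The proof
$\cut(\land(\ct(\kappa),\ct(\psi)),\lor(\forall_\beta(\theta)))$ has that
property, and it reduces to $\pi_2$ by (pr).
\end{rem}

Our last result shows that a proof which is not tame may have no finite bound at
all. We use the familiar loop that arises from a cut between two contractions,
see e.g.~\cite{DJS97,Urb00}. Alcolei, Clairambault, Hyland and
Winskel~\cite{ACHW18} used such a cut to obtain a proof whose interpretation as
a game strategy is infinite. Here the unbounded growth takes place in the normal
forms themselves.

\begin{theorem}\label{thm.infinite}
There is a weakening-free proof with a single cut, on the formula
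$\exists x\forall y\,Q(x,y)$, whose normal forms have infinitely many different
Herbrand-sets.
\end{theorem}

\begin{proof}
Let $A=\exists x\forall y\,Q(x,y)$. The end-sequent consists of
\begin{align*}
E_1&=\exists z_1\exists z_2\exists z_3\,
 \bigl(\dual Q(a,z_1)\land\dual Q(f(z_1),z_2)\land\dual Q(f(z_2),z_3)\bigr),\\
E_2&=\exists z_1\exists z_2\,\bigl(Q(z_1,z_2)\land Q(z_2,z_1)\bigr).
\end{align*}
From three axioms, derive
$Q(a,\beta_1),\,Q(f(\beta_1),\beta_2),\,Q(f(\beta_2),\beta_3),\,E_1$. Apply
$\forall_{\beta_3}$, $\exists_{f(\beta_2)}$, $\forall_{\beta_2}$,
$\exists_{f(\beta_1)}$, $\forall_{\beta_1}$, $\exists_a$, in this order, and
contract the copies of $A$ that come from the first and the third atom. This
gives a proof $\xi_0$ of $A,A,E_1$. We call the contracted copy of $A$ the
\emph{first} and the other one the \emph{second}.

From two axioms, derive
$\dual Q(\alpha_1,\alpha_2),\,\dual Q(\alpha_2,\alpha_1),\,E_2$, and write
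$g(\alpha_1,\alpha_2)$ for the tag of the inner quantifier of $E_2$. Two
$\exists$-inferences give a proof $\eta$ of
$\exists y\,\dual Q(\alpha_1,y),\,\exists y\,\dual Q(\alpha_2,y),\,E_2$. Then
$\chi=\ct(\forall_{\alpha_1}(\forall_{\alpha_2}(\eta)))$ proves $\dual A,E_2$.
We show that $\pi_0=\cut(\ct(\xi_0),\chi)$ is as required.

\emph{The reduction.} For proofs $\zeta_1$ and $\zeta_2$, each with a
distinguished occurrence of $A$ in its conclusion, let
\[
\eta[\zeta_1,\zeta_2]=
\cut\bigl(\zeta_1,\forall_{\alpha_1}(\cut(\zeta_2,\forall_{\alpha_2}(\eta)))\bigr).
\]
By (co) and (pe),
\begin{equation}\label{eq.unfold}
\cut(\zeta,\chi)\credne\ct^*(\eta[\zeta,\zeta]).
\end{equation}
Define $\xi_{n+1}=\eta[\xi_n,\xi_n]$, where both cuts are on the second copy of
$A$. Two copies of $A$ remain in the conclusion of $\xi_{n+1}$. The one that
comes from $\zeta_1$ is its first copy, and the one that comes from $\zeta_2$ is
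its second. Let $\pi_n=\cut(\ct(\xi_n),\chi)$. Reducing the contraction on $A$,
with the inner cut on the second copy, and then applying~\eqref{eq.unfold} to
the inner cut, we get
\[
\pi_n\credne\cut(\cut(\xi_n,\chi),\chi)\credne\cut(\ct(\xi_{n+1}),\chi)=\pi_{n+1}.
\]
Using~\eqref{eq.unfold} once more, $\pi_0$ reduces for every $n$ to
$\pi_n'=\eta[\ct(\xi_n),\ct(\xi_n)]$. We will show that, for the standard
polarization,
\begin{equation}\label{eq.goal}
g(a,f^{2^n}(a))\in\Hcont{\pi_n'}.
\end{equation}
By Corollary~\ref{cor.lower} and Lemma~\ref{lem.wn}, each of these terms then
lies in the Herbrand-set of some normal form of $\pi_0$. Since every
Herbrand-set is finite, the theorem follows.

\emph{The processes.} The elements of $\Sp(\forall y\,Q(x,y))$ are the monotone
maps $c\colon\D\to\D$. The elements of $\Sp(A)$ are the monotone maps $k$ that
send $U\in\D$ and such a $c$ to a yield $k(U,c)$. Let $h_n(k,k')$ be the yield
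of $\xi_n$ on the inputs $k$ and $k'$ at the first and the second copy of $A$.
Writing $f(U)$ for $\{f(u)\mid u\in U\}$, Definition~\ref{def.den} gives
\begin{equation}\label{eq.base}
h_0(k,k')\supseteq k(\{a\},c)\cup c(\emptyset),\qquad
c(U)\supseteq k'(f(U),c_U),\qquad
c_U(V)\supseteq k(f(V),0),
\end{equation}
where $c$ and $c_U$ are the outputs of $\forall_{\beta_1}$ and
$\forall_{\beta_2}$. Next, fix the other inputs of $\zeta_1$ and $\zeta_2$, and
let $y_i(k)$ be the yield of $\zeta_i$ on input $k$ at its distinguished
occurrence. Then the yield of $\eta[\zeta_1,\zeta_2]$ contains $y_1(s)$, where
$s$ and $s_{U,c}$ are the outputs of $\forall_{\alpha_1}$ and
$\forall_{\alpha_2}$, and
\begin{equation}\label{eq.step}
s(U,c)\supseteq y_2(s_{U,c}),\qquad
s_{U,c}(V,d)\supseteq c(V)\cup d(U)\cup\{g(u,u')\mid u\in U,\ u'\in V\}.
\end{equation}
Say that $k$ \emph{answers} a term $u$ if $k(U,c)\supseteq c(\{u\})$ for all $U$
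and $c$. By~\eqref{eq.step}, $s_{\{u\},c}$ answers $u$. We claim that, with
$m=2^n$, the following hold for all $k$, $k'$ and $u$:
\begin{enumerate}
\item[(a)] $h_n(k,k')\supseteq k(\{a\},0)$.
\item[(b)] If $k$ answers $u$, then $h_n(k,k')\supseteq k'(\{f^m(u)\},0)$.
\item[(c)] If $k'$ answers $u$, then $h_n(k,k')\supseteq k(\{f^m(u)\},0)$.
\end{enumerate}
For $n=0$ we use~\eqref{eq.base}. Part (a) holds by monotonicity. For (b) we
have $k(\{a\},c)\supseteq c(\{u\})\supseteq k'(\{f(u)\},0)$. For (c) we have
$c(\emptyset)\supseteq k'(\emptyset,c_\emptyset)\supseteq
c_\emptyset(\{u\})\supseteq k(\{f(u)\},0)$.

For the induction step we use~\eqref{eq.step}, which gives
$h_{n+1}(k,k')\supseteq h_n(k,s)$ and $s(U,c)\supseteq h_n(k',s_{U,c})$. Part
(a) is immediate. Write $u'=f^m(u)$. If $k$ answers $u$, then (b) and (c) for
$n$ give
\[
h_n(k,s)\supseteq s(\{u'\},0)\supseteq h_n(k',s_{\{u'\},0})
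\supseteq k'(\{f^m(u')\},0),
\]
which is (b) for $n+1$. If $k'$ answers $u$, then (b) for $n$ gives, for all $U$
and $c$,
\[
s(U,c)\supseteq h_n(k',s_{U,c})\supseteq s_{U,c}(\{u'\},0)\supseteq c(\{u'\}).
\]
So $s$ answers $u'$, and (c) for $n$ gives
$h_n(k,s)\supseteq k(\{f^m(u')\},0)$. This is (c) for $n+1$, and the claim is
proved.

Finally, apply~\eqref{eq.step} to $\pi_n'$, where $y_1(k)=y_2(k)=h_n(k,k)$. Let
$s'=s_{\{a\},0}$, which answers $a$. By (a) and (b),
\[
\Hcont{\pi_n'}\supseteq h_n(s,s)\supseteq s(\{a\},0)\supseteq h_n(s',s')
\supseteq s'(\{f^m(a)\},0)\ni g(a,f^m(a)).
\]
This is~\eqref{eq.goal}.
\end{proof}

\section{Conclusion}

Herbrand-confluence does not depend on the logical complexity of the cut
formulas. It holds for every tame proof and all non-erasing reduction
sequences, and every proof has a tame version with the same cuts up to the names
of variables. What matters is how the structural rules and the nesting of
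inferences treat the two sides of a cut. If either of the two conditions on
these is omitted, the witnesses can depend on the reduction, and a single cut
between two contractions can give infinitely many Herbrand-disjunctions.

Tameness is a sufficient condition, and we have not characterized the
Herbrand-confluent proofs. We do not know whether it is decidable if a given
proof is Herbrand-confluent, or if its normal forms have only finitely many
Herbrand-sets. The bounds of Sections~\ref{sec.lower} and~\ref{sec.upper} hold
for all proofs and may be of use for these questions. We also leave open the
extension to higher-order logic, where substitution can change the shape of a
cut formula and the lattices $\Sp(A)$ can no longer be defined by induction
on~$A$.

\end{document}
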